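\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathds{1}}
\newcommand{\BSD}{\mathrm{BSD}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Partial data Borg--Levinson theorem]{A short proof of the partial data Borg--Levinson theorem for bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real potential $q\in L^\infty(\Omega)$ is determined by the Dirichlet eigenvalues of $-\Delta+q$ and the normal derivatives of the eigenfunctions on any non-empty open part of $\p\Omega$. Kian, Morancey and Oksanen proved this for convex $\Omega$. We give a much shorter proof, valid in every bounded connected $\mathcal C^2$ domain. Finite speed of propagation and Tataru's unique continuation theorem show that the unitary operator matching two eigenbases commutes with the indicator functions of certain Euclidean balls. It then commutes with polynomials on such a ball, and the first eigenfunction gives the potential there. The proof uses no boundary controls, no localization at points and no geometric optics.
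\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected open set with $\mathcal C^2$ boundary $\Gamma$ and outward unit normal $\nu$. Let $\gamma$ be a non-empty open subset of $\Gamma$. For real-valued $q\in L^\infty(\Omega)$, let $A_q$ be the self-adjoint operator $-\Delta+q$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$. List its eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ with multiplicity, choose a corresponding orthonormal basis of eigenfunctions $(\phi_k)_{k\geq1}$, and put
$$\BSD(q,\gamma)=\big(\lambda_k,\ \p_\nu\phi_k|_\gamma\big)_{k\geq1}.$$
Two potentials have the same boundary spectral data if these sequences agree term by term for some choice of the two bases.

\begin{Thm}\label{main}
Let $q_1,q_2\in L^\infty(\Omega)$ be real-valued. If $\BSD(q_1,\gamma)=\BSD(q_2,\gamma)$, then $q_1=q_2$.
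\end{Thm}

For convex $\Omega$ this is the main theorem of Kian, Morancey and Oksanen \cite[Theorem 1.1]{KMO}. Our purpose is to give a simpler proof. It does not use convexity.

The second theorem of \cite{KMO} concerns measurements in finite time, and we will reduce it to Theorem \ref{main}. For $f\in\mathcal C_0^\infty((0,T)\times\gamma)$, let $u^f$ solve
\begin{equation}\label{ibvp}
(\p_t^2-\Delta+q)u=0\ \text{ in }(0,T)\times\Omega,\qquad u|_{(0,T)\times\Gamma}=f,\qquad u|_{t=0}=\p_tu|_{t=0}=0,
\end{equation}
and set $\Lambda(q,\gamma,T)f=\p_\nu u^f|_{(0,T)\times\gamma}$.

\begin{Thm}\label{dyn}
Let $\Omega$ be convex, let $T>2\diam(\Omega)$, and let $q_1,q_2\in L^\infty(\Omega)$ be real-valued. If $\Lambda(q_1,\gamma,T)=\Lambda(q_2,\gamma,T)$, then $q_1=q_2$.
\end{Thm}

\subsection{Previous literature}
The one-dimensional problem goes back to Borg \cite{Bo} and Levinson \cite{Le}. In higher dimensions, uniqueness for $\gamma=\Gamma$ is due to Nachman, Sylvester and Uhlmann \cite{NSU} and to Novikov \cite{No}. Choulli \cite{Ch} gave a short proof, also with data on the whole boundary.

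Arbitrarily small $\gamma$ has been treated by Belishev's Boundary Control method \cite{B87,BK}, which rests on Tataru's theorem \cite{T}. See \cite{KKL} for smooth coefficients and \cite{NO,FO} for recent accounts. The closest work to ours is \cite{KMO}. There, approximate controllability yields inner products of waves over domains of influence. These domains are cut down to sets of bounded eccentricity that shrink to a point, and geometric optics solutions separate the resulting products of waves. This determines $q$ near $\gamma$, and a second round with interior sources determines it everywhere. The authors note that an iteration from \cite{KOP} would remove the convexity assumption.

We keep the central idea of the method, that finite speed of propagation and unique continuation hold on the same cones. We also borrow the following ideas. Belishev and his coauthors regard the data as determining an operator up to unitary equivalence, and recover a manifold from the algebra generated by the projections onto reachable sets \cite{B13,BDP}. The potential is recovered from the first eigenfunction in, for example, \cite{Lu}. Extension by zero across $\gamma$, and step-by-step enlargement of the known region, are standard devices.

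The simplification comes from applying the cone argument directly to the unitary operator that matches the eigenbases, and only on Euclidean balls contained in a slightly enlarged domain. The algebra generated by the indicators of these balls contains the coordinate functions, cut off to a ball. This observation replaces both the localization at points and the geometric optics, and one lemma serves at the boundary and in the interior.

Apart from basic Sobolev space and spectral theory, we quote two results. One is Tataru's local theorem (Theorem \ref{tataru}), which \cite{KMO} also quotes without proof. The other is the positivity of the first eigenfunction. No result proved in \cite{KMO} is used.

\subsection{Outline}
Section \ref{s2} states two classical facts about waves in a double cone, whose short proofs are in the appendix. Section \ref{s3} recovers the potential in a ball, and Section \ref{s4} deduces Theorem \ref{main} by connectedness. Section \ref{s5} proves Theorem \ref{dyn} and is not needed for Theorem \ref{main}.

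\section{Finite speed of propagation and unique continuation}\label{s2}

Throughout the paper, \emph{functions on $\Omega$, including the potentials, are extended by zero to $\R^n$}. We write $B(y,r)$ for an open ball in $\R^n$ and
$$K(y,r)=\{(t,x)\in\R^{1+n}:\ |t|+|x-y|<r\}$$
for the double cone over it. Its \emph{axis} is $(-r,r)\times\{y\}$.

\subsection{Finite speed of propagation}
Let $s_\lambda(t)=\sin(t\sqrt\lambda)/\sqrt\lambda$ be the solution of $s''+\lambda s=0$, $s(0)=0$, $s'(0)=1$, for $\lambda\in\R$. For $h\in L^2(\Omega)$ put
$$w^h(t)=\sum_{k\geq1}s_{\lambda_k}(t)\,\langle h,\phi_k\rangle\,\phi_k,\qquad t\in\R.$$
This is the solution of the Dirichlet wave equation with $w^h(0)=0$ and $\p_tw^h(0)=h$, and it is odd in $t$. The map $h\mapsto w^h$ is continuous from $L^2(\Omega)$ to $\mathcal C(\R;H^1_0(\Omega))\cap\mathcal C^1(\R;L^2(\Omega))$. In particular, $w^h\in H^1_{\rm loc}(\R^{1+n})$.

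\begin{lem}\label{speed}
Let $y\in\R^n$ and $r>0$. If $h=0$ in $B(y,r)$, then $w^h=0$ in $K(y,r)$.
\end{lem}

\subsection{Unique continuation}

\begin{lem}\label{cone}
Let $V\in L^\infty(\R^n)$ be real-valued, and let $u\in H^1_{\rm loc}(K(y,r))$ solve $(\p_t^2-\Delta+V(x))u=0$ in $K(y,r)$. If $u$ vanishes in a neighborhood of the axis, then $u=0$ in $K(y,r)$.
\end{lem}

\section{Local recovery of the potential}\label{s3}

Fix a ball $B_0$ centered at a point of $\gamma$, with $B_0\cap\Gamma\subset\gamma$, and set $G=\Omega\cup B_0$. Then $G$ is open and connected, $G\cap\Gamma\subset\gamma$, and $G\setminus\overline\Omega$ is non-empty. An index $j=1,2$ refers to the potential $q_j$, and $P_j=\p_t^2-\Delta+q_j$.

In this section and the next we assume $\BSD(q_1,\gamma)=\BSD(q_2,\gamma)$, and denote the common eigenvalues by $\lambda_k$. Let $\mathcal O$ be the set of points of $G$ having a neighborhood in which $\phi_{1,k}=\phi_{2,k}$ a.e.\ for all $k$. This set is open. It is non-empty because it contains $G\setminus\overline\Omega$, where all the eigenfunctions vanish.

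\begin{Thm}\label{local}
Let $B=B(y_0,r)$ with $y_0\in\mathcal O$ and $\overline B\subset G$. Then $q_1=q_2$ a.e.\ in $B$, and $B\subset\mathcal O$.
\end{Thm}

\subsection{From boundary spectral data to a unitary operator}
Let $\sigma$ be the surface measure on $\Gamma$. By Green's formula, an eigenfunction $\phi$ of $A_q$ with eigenvalue $\lambda$ satisfies
\begin{equation}\label{green}
(-\Delta+q-\lambda)\phi=\p_\nu\phi\,d\sigma
\end{equation}
in the sense of distributions on $\R^n$. Since $G\cap\Gamma\subset\gamma$, our assumption gives
\begin{equation}\label{ell}
(-\Delta+q_1-\lambda_k)\phi_{1,k}=(-\Delta+q_2-\lambda_k)\phi_{2,k}\quad\text{in }G.
\end{equation}

Define the unitary operator $U$ on $L^2(\Omega)$ by $U\phi_{1,k}=\phi_{2,k}$. For every $h\in L^2(\Omega)$,
\begin{equation}\label{hyp}
P_1w_1^h=P_2w_2^{Uh}\ \text{ in }\R\times G,\qquad\quad w_1^h=w_2^{Uh}\ \text{ in }\R\times\mathcal O.
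\end{equation}
Indeed, for $h=\phi_{1,k}$ the two waves are $s_{\lambda_k}(t)\phi_{j,k}(x)$, $j=1,2$, so \eqref{hyp} follows from \eqref{ell} and the definition of $\mathcal O$. The general case follows by linearity and continuity in the sense of distributions.

\subsection{Commutation with indicators of balls}
Let $\mathcal A$ be the set of $a\in L^\infty(\Omega)$ such that $U(ah)=a\,Uh$ for all $h\in L^2(\Omega)$. It is a closed subalgebra of $L^\infty(\Omega)$. When we say that a function on $\R^n$ belongs to $\mathcal A$, we mean its restriction to $\Omega$.

\begin{lem}\label{ball}
If $y\in\mathcal O$ and $B(y,s)\subset G$, then $\I_{B(y,s)}\in\mathcal A$.
\end{lem}

\begin{proof}
Let $H$ be the subspace of functions in $L^2(\Omega)$ that vanish in $B(y,s)$, and let $h\in H$. By Lemma \ref{speed}, $w_1^h=0$ in $K(y,s)$. By \eqref{hyp}, the function $w_2^{Uh}$ therefore solves $P_2w_2^{Uh}=0$ in $K(y,s)$ and vanishes near the axis. By Lemma \ref{cone} it vanishes in $K(y,s)$, so $Uh=\p_tw_2^{Uh}(0)$ vanishes in $B(y,s)$. Thus $UH\subset H$.

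Exchanging the two potentials gives $U^{-1}H\subset H$. Being unitary, $U$ then commutes with the orthogonal projection onto $H$, which is multiplication by $1-\I_{B(y,s)}$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
We first show that $p\,\I_B\in\mathcal A$ for every polynomial $p$. Choose $\delta>0$ so small that $B(y_0,r+2\delta)\subset G$ and the points $y_i=y_0+\delta e_i$, $i=1,\dots,n$, lie in $\mathcal O$. Here $(e_i)$ is the standard basis of $\R^n$. For $i=0,\dots,n$ we have $B\subset B(y_i,r+\delta)\subset G$, so Lemma \ref{ball} gives $\I_{B(y_i,s)}\in\mathcal A$ for $0<s\leq r+\delta$. Uniform approximation by radial step functions gives $|x-y_i|^2\I_{B(y_i,r+\delta)}\in\mathcal A$. Multiplying by $\I_B\in\mathcal A$, we get $|x-y_i|^2\I_B\in\mathcal A$. Since
$$2\delta\,(x-y_0)\cdot e_i=|x-y_0|^2-|x-y_i|^2+\delta^2,\qquad i=1,\dots,n,$$
the algebra $\mathcal A$ contains $p\,\I_B$ for all affine $p$, and hence for all polynomials $p$.

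It follows that, for every polynomial $p$,
$$\int_Bp\,|\phi_{1,1}|^2dx=\big\langle U(p\,\I_B\phi_{1,1}),U\phi_{1,1}\big\rangle=\int_Bp\,|\phi_{2,1}|^2dx.$$
By the Weierstrass theorem, $|\phi_{1,1}|=|\phi_{2,1}|$ a.e.\ in $B$. The lowest eigenvalue of $A_{q_j}$ is simple and has an eigenfunction that is positive in $\Omega$ \cite[Theorem 8.38]{GT}. Hence $|\phi_{j,1}|$ is such an eigenfunction, and
$$q_j=\lambda_1+\frac{\Delta|\phi_{j,1}|}{|\phi_{j,1}|}\quad\text{a.e.\ in }\Omega.$$
Thus $q_1=q_2$ a.e.\ in $B\cap\Omega$. Both potentials vanish outside $\Omega$, so $q_1=q_2$ a.e.\ in $B$.

Now \eqref{ell} shows that $u=\phi_{1,k}-\phi_{2,k}\in H^1(\R^n)$ solves $(-\Delta+q_1-\lambda_k)u=0$ in $B$. It also vanishes near $y_0$. Regard $u$ as a function of $(t,x)$ that does not depend on $t$, and apply Lemma \ref{cone} in $K(y_0,r)$ with $V=q_1-\lambda_k$. This gives $u=0$ in $B$. As $k$ is arbitrary, $B\subset\mathcal O$. \qed

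\section{Global recovery}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in G\cap\overline{\mathcal O}$. Choose $r>0$ with $B(x,2r)\subset G$, and then $y_0\in\mathcal O$ with $|x-y_0|<r$. Theorem \ref{local} applies to $B(y_0,r)$, so $x\in\mathcal O$. Thus the non-empty open set $\mathcal O$ is closed in the connected set $G$, and $\mathcal O=G$. By Theorem \ref{local} again, $q_1=q_2$ a.e.\ near every point of $\Omega$.
\end{proof}

\section{Recovery from the Dirichlet-to-Neumann map}\label{s5}

Here $\Omega$ is convex and $\tau=T/2>\diam(\Omega)$. We keep $B_0$, $G$ and $P_j$, but no longer assume that the spectral data agree. We will show that they agree on $\Gamma\cap B_0$. Reductions of this kind are classical; see \cite{KKL,KKLM}.

For $h\in L^2(\Omega)$, the distribution $N_jh=P_jw_j^h$ on $\R^{1+n}$ is odd in $t$ and supported in $\R\times\Gamma$. If $\phi$ is an eigenfunction of $A_{q_j}$ with eigenvalue $\lambda$, then \eqref{green} gives
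\begin{equation}\label{trace}
N_j\phi=s_\lambda(t)\,\p_\nu\phi\,d\sigma.
\end{equation}

\begin{lem}\label{inj}
If $d>\diam(\Omega)$ and $N_jh=0$ in $(-d,d)\times B_0$, then $h=0$.
\end{lem}

\begin{proof}
The function $w=w_j^h$ solves $P_jw=0$ in $(-d,d)\times G$. Fix $x\in\Omega$, and prolong slightly the segment from $x$ to the center of $B_0$. By convexity we obtain a segment $[z,x]\subset G$ of length less than $d$, with $z\notin\overline\Omega$. Let $\rho=\dist([z,x],\p G)>0$.

Suppose that $w$ vanishes near $(-a,a)\times\{y\}$, where $y\in[z,x]$ and $a\leq d$. Let $|y'-y|<\rho$ and $|t_0|<a-|y'-y|$. Lemma \ref{cone}, applied in $(t_0,0)+K(y,s)$ with $s=\min(\rho,a-|t_0|)$, shows that $w$ vanishes near $(t_0,y')$. Start from $y=z$ and $a=d$, and move along the segment in finitely many such steps. We find that $w$ vanishes near $(0,x)$, so $h=\p_tw(0)$ vanishes near $x$.
\end{proof}

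\begin{proof}[Proof of Theorem \ref{dyn}]
Let $\psi\in\mathcal C_0^\infty((-\tau,\tau)\times B_0)$ be odd in $t$. Put $f(t,x)=\psi(\tau-t,x)$, and let $u_j^f$ solve \eqref{ibvp} with $q=q_j$ and with the trace of $f$ as boundary value. The difference $u_j^f-f$ has zero boundary and initial data and a source in $\mathcal C_0^\infty((0,T);L^2(\Omega))$. Hence $u_j^f\in\mathcal C^\infty([0,T];H^2(\Omega))$. Set $W_j\psi=u_j^f(\tau)$. We claim that
\begin{equation}\label{dual}
2\langle h,W_j\psi\rangle=-(N_jh)(\overline\psi),\qquad h\in L^2(\Omega).
\end{equation}
By linearity and continuity, it suffices to take for $h$ an eigenfunction $\phi$ of $A_{q_j}$, with eigenvalue $\lambda$. By Green's formula, $v(t)=\langle\phi,u_j^f(t)\rangle$ solves $v''+\lambda v=-\int_\Gamma\p_\nu\phi\,\overline{f(t)}\,d\sigma$ with zero initial data. Therefore
$$v(\tau)=-\int_0^\tau s_\lambda(t)\int_\Gamma\p_\nu\phi\,\overline{\psi(t)}\,d\sigma\,dt.$$
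The integrand is even in $t$, so \eqref{trace} gives \eqref{dual}. An odd distribution is determined by its values on odd test functions. Hence \eqref{dual} and Lemma \ref{inj} show that $W_j$ has dense range.

Next we use Blagoveshchenskii's identity. For two sources $f,g$ as above, the function $I_j(t,s)=\langle u_j^f(t),u_j^g(s)\rangle$ on $[0,T]^2$ has zero Cauchy data at $t=0$ and satisfies
$$(\p_t^2-\p_s^2)I_j=\langle\p_\nu u_j^f(t),g(s)\rangle_{L^2(\gamma)}-\langle f(t),\p_\nu u_j^g(s)\rangle_{L^2(\gamma)}.$$
By assumption, the right-hand side does not depend on $j$. D'Alembert's formula gives $I_1(\tau,\tau)=I_2(\tau,\tau)$. Thus $W_1\psi\mapsto W_2\psi$ extends to a unitary operator $U$ on $L^2(\Omega)$, and \eqref{dual} gives
\begin{equation}\label{NU}
N_2Uh=N_1h\quad\text{in }(-\tau,\tau)\times B_0,\qquad h\in L^2(\Omega).
\end{equation}

Let $\phi$ be an eigenfunction of $A_{q_1}$ with eigenvalue $\lambda$, and put $h=U\phi$. For $|a|<\tau-\diam(\Omega)$, let $h_a=\p_tw_2^h(a)-s_\lambda'(a)h$. The identity $s_\mu(t+a)+s_\mu(t-a)=2s_\mu'(a)s_\mu(t)$, valid for all $\mu\in\R$, gives
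$$2N_2h_a=(N_2h)(\cdot+a)+(N_2h)(\cdot-a)-2s_\lambda'(a)N_2h.$$
By \eqref{NU}, \eqref{trace} and the same identity, the right-hand side vanishes for $|t|<\tau-|a|$ and $x\in B_0$. So $h_a=0$ by Lemma \ref{inj}. This means that $(s'_{\lambda_{2,l}}(a)-s'_\lambda(a))\langle h,\phi_{2,l}\rangle=0$ for all $l$ and all small $a$. Differentiating twice at $a=0$, we get $A_{q_2}h=\lambda h$. Then \eqref{NU} and \eqref{trace} give $\p_\nu h=\p_\nu\phi$ on $\Gamma\cap B_0$.

Consequently $(U\phi_{1,k})_{k\geq1}$ is an orthonormal eigenbasis of $A_{q_2}$ for which $\BSD(q_2,\Gamma\cap B_0)=\BSD(q_1,\Gamma\cap B_0)$. Theorem \ref{main} gives $q_1=q_2$.
\end{proof}

\appendix
\section{Proofs of the two classical lemmas}

The first lemma follows from the usual weighted energy estimate.

\begin{proof}[Proof of Lemma \ref{speed}]
Since $w=w^h$ is odd, it suffices to consider $t\geq0$. For $\mu>0$ put
$$\rho(t,x)=e^{\mu(r-t-|x-y|)},\qquad E(t)=\int_\Omega\rho\,\big(|\p_tw|^2+|\nabla w|^2+|w|^2\big)\,dx.$$
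Then $\p_t\rho=-\mu\rho$ and $|\nabla\rho|=\mu\rho$ a.e. If $h$ is a finite linear combination of eigenfunctions, integration by parts gives
$$E'=-\mu E+2\operatorname{Re}\int_\Omega\big(\rho(1-q)w-\nabla\rho\cdot\nabla w\big)\overline{\p_tw}\,dx\leq CE,\qquad C=1+\|q\|_{L^\infty}.$$
Hence $E(t)\leq e^{Ct}\int_\Omega\rho(0,x)|h|^2dx$, and this extends by density to all $h\in L^2(\Omega)$. If $h=0$ in $B(y,r)$, the right-hand side is at most $e^{Ct}\|h\|_{L^2}^2$ for every $\mu$. As $\mu\to\infty$, the weight $\rho$ tends to infinity where $t+|x-y|<r$. So $w=0$ there.
\end{proof}

For the second lemma we need the following special case of \cite[Theorem 1]{T}. See also \cite[Theorem 2.66]{KKL} and the lectures \cite{LL}.

\begin{Thm}[Tataru]\label{tataru}
Let $V\in L^\infty(\R^n)$ be real-valued, and let $u$ be an $H^1$ solution of $(\p_t^2-\Delta+V(x))u=0$ near a point $z_0\in\R^{1+n}$. Let $\Psi$ be smooth and real-valued near $z_0$, with $|\p_t\Psi(z_0)|<|\nabla_x\Psi(z_0)|$. If, near $z_0$, the function $u$ vanishes on $\{\Psi<\Psi(z_0)\}$, then $u$ vanishes in a neighborhood of $z_0$.
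\end{Thm}

We sweep out the cone by the standard family of non-characteristic surfaces, which is also used in the appendix of \cite{KMO}.

\begin{proof}[Proof of Lemma \ref{cone}]
Suppose that the support of $u$ in $K(y,r)$ is non-empty. For small $\varepsilon>0$, the function
$$\Psi(t,x)=|x-y|+\sqrt{t^2+\varepsilon^2}$$
is less than $r$ at some point of $\supp u$. The sets $\{\Psi\leq c\}$, $c<r$, are compact subsets of $K(y,r)$, so $\Psi$ attains its minimum over $\supp u$ at some point $z_0$. This point is not on the axis. Hence $\Psi$ is smooth near $z_0$, with $|\p_t\Psi|<1=|\nabla_x\Psi|$. Since $u=0$ on $\{\Psi<\Psi(z_0)\}$, Theorem \ref{tataru} gives $z_0\notin\supp u$, a contradiction.
\end{proof}

\end{document}
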